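# Category 𝒪 is highest weight: a short proof from one smooth commutative fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden, Licata, Proudfoot and Webster proved that algebraic category $\mathcal O$ of a quantized conical symplectic resolution is highest weight for generic periods, and that geometric category $\mathcal O$ always is. The hard step is an Ext-vanishing theorem of Losev. We deduce that theorem from an elementary statement about flat families of graded algebras with one smooth commutative fibre. This argument uses Koszul relations, Nakayama's lemma and generic freeness. It needs no completions and no localization theorem. We then give a complete proof of the highest weight theorem.

## 1. Introduction

### 1.1 The theorem

For a $\mathbb Z$-graded algebra $A=\bigoplus A^j$, call $j$ the *weight* and put
$$\Delta=A/AA^{>0},\qquad \Delta'=A/A^{<0}A,\qquad B(A)=A^0\Big/\sum_{k>0}A^{-k}A^k .$$
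The algebra $B(A)$ acts on $\Delta$ from the right and on $\Delta'$ from the left, and
$$B(A)=\Delta^0=\Delta'\otimes_A\Delta .$$
These constructions commute with base change. If $A$ is commutative, $B(A)$ is the coordinate ring of the fixed scheme. For a $\mathbb C$-algebra we put $\nabla=(\Delta')^\star$, where $\star$ is the direct sum of the duals of the weight spaces.

Let $X$ be a conical symplectic resolution. Its contracting torus $\mathbb S=\mathbb C^\times$ defines a grading, called *degree*, in which the symplectic form has degree $n\geq1$. Let $\mathbb T=\mathbb C^\times$ act on $X$ in a Hamiltonian way, commuting with $\mathbb S$, with $X^{\mathbb T}$ finite. Weights always refer to $\mathbb T$.

For $\lambda\in H:=H^2(X;\mathbb C)$, let $\mathcal Q_\lambda$ be the quantization over $\mathbb C[[h]]$ with period $\lambda$. Put
$$\mathcal D_\lambda(0)=\mathcal Q_\lambda[h^{1/n}],\qquad \mathcal D_\lambda=\mathcal Q_\lambda[h^{\pm1/n}],\qquad A_\lambda=\Gamma(\mathcal D_\lambda)^{\mathbb S}.$$
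Then $\operatorname{gr}A_\lambda=\mathbb C[X]$. The weight grading is given by $\operatorname{ad}\xi$, where $\xi\in A_\lambda$ and $h\xi\in\Gamma(\mathcal Q_\lambda)$ lifts the $\mathbb S$-equivariant moment map.

We recall three definitions from [BLPW].

* $\mathcal O_a$ is the category of finitely generated $A_\lambda$-modules on which $A_\lambda^{\geq0}$ acts locally finitely.
* $\mathcal D_\lambda\text{-mod}$ is the category of $\mathbb S$-equivariant $\mathcal D_\lambda$-modules that have a coherent equivariant $\mathcal D_\lambda(0)$-lattice. Its subcategory $\mathcal O_g$ consists of the modules that have a $\xi$-stable such lattice and are supported on the attracting set $X^+$. This set is the zero locus of $\mathbb C[X]^{>0}$.
* The completion of $\mathcal Q_\lambda$ at $\alpha\in X^{\mathbb T}$ is a formal Weyl algebra $W_\alpha$ with generators of nonzero weight, so normal ordering gives $B(W_\alpha)=\mathbb C[[h]]$. Restricting $\mathbb S$-invariant sections therefore gives a character $\varphi_\alpha$ of $B(A_\lambda)$. These characters form a map $\varphi:B(A_\lambda)\to\mathbb C^{X^{\mathbb T}}$.

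When $\varphi$ is an isomorphism, let $e_\alpha$ be the primitive idempotents of $B(A_\lambda)$, and put $\Delta_\alpha=\Delta e_\alpha$ and $\nabla_\alpha=(e_\alpha\Delta')^\star$. We shall see that $\Delta_\alpha$ has a unique simple quotient $L_\alpha$. Let $\leq$ be the order generated by declaring $\alpha\le\beta$ when $L_\alpha$ is a subquotient of $\Delta_\beta$ or of $\nabla_\beta$. *Highest weight* means:

* the kernel of $\Delta_\alpha\to L_\alpha$ has composition factors $L_\beta$ with $\beta<\alpha$;
* the projective cover of $L_\alpha$ surjects onto $\Delta_\alpha$, with kernel filtered by modules $\Delta_\gamma$ with $\gamma>\alpha$.

Call $\eta\in H$ *regular* if the fibre $X_\eta$ of the universal Poisson deformation of $X$ is affine.

**Theorem 1** (Braden–Licata–Proudfoot–Webster, Losev).

**(a)** *Let $Z\subset H$ be an affine subspace whose space of directions contains a regular element. For all $\lambda$ in a dense Zariski open subset of $Z$,*
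$$\varphi\text{ is an isomorphism},\qquad \operatorname{Ext}^i_{A_\lambda}(\Delta,\nabla)=0\ \text{ for all } i>0.\tag{$*$}$$
*In particular, $(*)$ holds on a dense open subset of $H$, and at all but finitely many points of every line with regular direction.*

**(b)** *Whenever $(*)$ holds, $\mathcal O_a$ has enough projectives and is highest weight for $\le$, and $D^b(\mathcal O_a)\to D^b_{\mathcal O_a}(A_\lambda\text{-mod})$ is an equivalence.*

**(c)** *For every $\lambda$, the category $\mathcal O_g$ is highest weight, and $D^b(\mathcal O_g)\to D^b_{\mathcal O_g}(\mathcal D_\lambda\text{-mod})$ is an equivalence.*

This is the main structure theorem of [BLPW], their Theorem 5.12. We have included its genericity statements (Proposition 5.3 and Theorem A.1) and its derived and geometric forms (Corollary 5.13 and Proposition 5.17).

### 1.2 Previous work

The difficulty lies in the Ext vanishing. The general proof known to me is Losev's appendix to [BLPW], which was inspired by Etingof's argument for Cherednik algebras [Et]. Losev converts Ext into Tor and degenerates to an affine fibre $X_\eta$.

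He must then show that $\Delta$ degenerates to the expected module. This is the five-step proof of [BLPW, Proposition A.6]. It passes to $h$-saturations of left ideals in a noncommutative completion, uses flatness and Noetherianity properties of completions, and quantizes a coisotropic complete intersection. To treat all $i$ at once, he bounds the global dimension of $A_\lambda$ by means of the localization theorem. The highest weight property is then deduced from [BGS, Theorem 3.2.1].

Losev's later papers [L1, L2, L3] develop the theory further. In particular, [L3, Lemma 2.6.2] gives flatness of the universal Verma modules away from finitely many hyperplanes, and [L2] confines the exceptional periods to finitely many hyperplanes under mild assumptions. Such descriptions of the exceptional set are not part of Theorem 1, and we do not reprove them.

### 1.3 What is new

The new ingredient is Theorem 2 below, together with its proof. It gives the vanishing for families of graded algebras, with no symplectic or Poisson structure in the hypotheses. There are two simplifications.

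1. **Flatness follows from a splitting.** The left ideal $AA^{>0}$ agrees with $A$ in positive weights. On a smooth commutative fibre, both its generators and its relations have positive weight. This forces $\Delta$ to be flat there. Lemma 3(b) and Step 2 below thus replace the saturation and completion argument.
2. **No bound on global dimension is needed.** The same Nakayama argument that kills Tor also bounds the projective dimension of the single module $\Delta$. So parts (a) and (b) do not depend on any localization theorem.

The passage to Tor and the use of the affine fibre are Losev's ideas. Koszul relations and positivity of weights also occur in Step 5 of his proof. The commutative algebra behind Lemma 3 is familiar from variation of GIT; see for example [Y]. Section 4 uses standard techniques (compare [GGOR, DR]), and Section 5 follows the route of [BLPW]. We include both so that no result of [BLPW] is assumed.

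### 1.4 Background that we use

We use the following foundational facts, due to Namikawa, Kaledin, Bezrukavnikov–Kaledin, Losev and Braden–Proudfoot–Webster. For (F1) and (F2), see [BPW, §§2–3] and [L1, §2].

**(F1)** The universal deformation $\mathscr X\to H$ is smooth and $\mathbb T\times\mathbb S$-equivariant. Linear functions on $H$ have weight $0$ and degree $n$. The algebra $\mathbb C[\mathscr X]$ has nonnegative degrees and is flat over $\mathbb C[H]$, with fibres $\mathbb C[X_\eta]$. The variety $\mathscr X$ is projective over $\operatorname{Spec}\mathbb C[\mathscr X]$. Ample classes are regular.

**(F2)** There is a $\mathbb T\times\mathbb S$-equivariant quantization $\mathscr Q$ of $\mathscr X$ over $\mathbb C[H][[h]]$, with $\deg h=n$, whose pullback along $h\mapsto(h\lambda,h)$ is $\mathcal Q_\lambda$. Its algebra $\mathcal A$ of $\mathbb S$-finite global sections satisfies $\mathcal A/h\mathcal A=\mathbb C[\mathscr X]$. The fibre of $\mathcal A$ at $(\lambda,1)\in H\times\mathbb C$ is $A_\lambda$.

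**(F3)** (Used only for part (c).) A line bundle with class $\eta$ quantizes to a $(\mathcal Q_{\lambda+\eta},\mathcal Q_\lambda)$-bimodule. Tensoring with it is an equivalence $\mathcal D_\lambda\text{-mod}\to\mathcal D_{\lambda+\eta}\text{-mod}$, whose inverse comes from the inverse line bundle [BPW, §5.1]. If $\eta$ is ample and $k\gg0$ is an integer, then at the period $\lambda+k\eta$ the functors $\Gamma(-)^{\mathbb S}$ and $\mathcal D\otimes_A-$ are inverse equivalences between $\mathcal D\text{-mod}$ and $A\text{-mod}$ [BPW, Corollary B.1].

## 2. One smooth commutative fibre forces Tor vanishing

**Theorem 2.** *Let $R=\mathbb C[V]$ be a polynomial ring. Let $A$ be a flat $\mathbb Z$-graded $R$-algebra, with $R$ central and of weight $0$. Assume:*

1. *$A$ has an exhaustive increasing algebra filtration by graded $R$-submodules, indexed by $\mathbb N$, such that $G=\operatorname{gr}A$ is a finitely generated commutative $R$-algebra and $B(G)$ is a finite $R$-module;*
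2. *one fibre $C=A_{v_0}$ is the coordinate ring of a smooth affine variety.*

*Then, for all $v$ in a dense open subset of $V$, we have $\operatorname{Tor}_i^{A_v}(\Delta'_v,\Delta_v)=0$ for all $i>0$.*

We need two lemmas from commutative algebra.

**Lemma 3.** *Let $C$ be the $\mathbb Z$-graded coordinate ring of a smooth affine variety. Put $I=CC^{>0}$ and $J=CC^{<0}$.*

*(a) $\operatorname{Tor}_i^C(C/J,C/I)=0$ for $i>0$.*

*(b) Let $N$ be a graded $C$-module generated in positive weights. If a graded homomorphism $\pi:N\to I$ is bijective in positive weights, then it is injective.*

*Proof.* The Tor modules are finitely generated over $C/I$, so their weights are bounded above. The weights of $\ker\pi$ are also bounded above.

A nonzero graded module with weights bounded above has a fixed point in its support. Indeed, let $u\neq0$ have top weight. Then $C/\operatorname{Ann}(u)$ is a nonzero ring with weights $\le0$, so it has a maximal ideal containing all elements of nonzero weight.

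It therefore suffices to prove both statements after inverting $C^0\smallsetminus\mathfrak p$, where $\mathfrak p$ is the maximal ideal of a fixed point. Now every element outside $\mathfrak p$ has an invertible weight-zero component. Hence a graded module vanishes as soon as its localization at $\mathfrak p$ does.

Lift a homogeneous basis of $\mathfrak p/\mathfrak p^2$ to elements $x_i,y_j,z_k$ of positive, negative and zero weight respectively. They generate $\mathfrak p$ and form a regular sequence in any order, because they do so in the regular local ring $C_{\mathfrak p}$. When an element of positive weight is written homogeneously in terms of them, the coefficients of the $y_j$ and $z_k$ have positive weight. So $I=(x)+\mathfrak pI$, and $I=(x)$ by Nakayama's lemma. Likewise $J=(y)$. Since $y$ is a regular sequence on both $C$ and $C/(x)$, its Koszul complex proves (a).

For (b), let $u_i\in N$ be the homogeneous element of positive weight with $\pi(u_i)=x_i$. The element $x_iu_j-x_ju_i$ has positive weight and lies in $\ker\pi$, so it is zero. The Koszul relations generate all relations among the $x_i$. Hence $x_i\mapsto u_i$ defines a section $I\to N$ of $\pi$. Its image contains $N^{>0}$, so it is surjective. Thus $\pi$ is injective. ∎

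**Lemma 4.** *Let $D$ be a complex of flat modules over a regular local ring $(S,\mathfrak m,k)$, with finitely generated homology modules. If $H_i(D\otimes k)=0$, then $H_i(D)=0$.*

*Proof.* Induct on $\dim S$, the case of a field being trivial. Choose $t\in\mathfrak m\smallsetminus\mathfrak m^2$. The long exact sequence of $0\to D\xrightarrow{t}D\to D/tD\to0$ shows that $D/tD$ satisfies the hypotheses over $S/t$. It also embeds $H_i(D)/tH_i(D)$ in $H_i(D/tD)$, which vanishes by induction. Apply Nakayama's lemma. ∎

*Proof of Theorem 2.* Let $\mathfrak m\subset R$ be the ideal of $v_0$. Put $k=R/\mathfrak m$ and $d=\dim C$. By assumption 1, $A$ is Noetherian.

**Step 1: finiteness.** The ring $G/GG^{>0}$ is generated over $B(G)$ by finitely many elements of negative weight. Hence a finitely generated graded $G$-module killed by $G^{>0}$ has $R$-finite weight spaces. This applies to $\operatorname{gr}\Delta$, so $\Delta$ has $R$-finite weight spaces. By symmetry, so does $\Delta'$.

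Lift a homogeneous free resolution of $\operatorname{gr}\Delta$, with terms of finite rank, to a filtered and weight-graded free resolution $F\to\Delta$ (see [MR, §7.6]). Let $N$ be a finitely generated graded $A$-module with a good filtration. For any filtered complex $D$, the module $\operatorname{gr}H(D)$ is a subquotient of $H(\operatorname{gr}D)$. Therefore:

* $\operatorname{gr}\operatorname{Tor}_i^A(\Delta',\Delta)$ is a subquotient of $\operatorname{Tor}^G_i(\operatorname{gr}\Delta',\operatorname{gr}\Delta)$, which is finitely generated and killed by $G^{>0}$ and $G^{<0}$;
* $\operatorname{gr}\operatorname{Ext}^i_A(\Delta,N)$ is a subquotient of $\operatorname{Ext}_G^i(\operatorname{gr}\Delta,\operatorname{gr}N)$, which is finitely generated and killed by $G^{>0}$.

All these filtrations are exhaustive and bounded below. So $\operatorname{Tor}_i^A(\Delta',\Delta)$ and the weight-zero space $\operatorname{Ext}_A^i(\Delta,N)^0$ are finite $R$-modules.

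**Step 2: flatness at $v_0$.** The left ideal $AA^{>0}$ is generated in positive weights and equals $A$ in positive weights. So Lemma 3(b) applies to
$$(AA^{>0})\otimes_Rk\longrightarrow CC^{>0}.$$
Since $A$ is flat, the kernel of this map is $\operatorname{Tor}_1^R(\Delta,k)$, which therefore vanishes. The weight spaces of $\Delta$ are $R$-finite, so those of $\Delta_{\mathfrak m}$ are free over $R_{\mathfrak m}$. By symmetry, $\Delta'_{\mathfrak m}$ is free as well. It follows that $F\otimes_Rk$ is a free resolution of $C/I$.

**Step 3: Nakayama.** Let $\Omega$ be the image of $F_{d+1}\to F_d$. Then $\Omega_{\mathfrak m}$ is flat over $R_{\mathfrak m}$, being a syzygy in a flat resolution of a flat module. Consider the complexes
$$(\Delta'\otimes_AF)_{\mathfrak m}\qquad\text{and}\qquad \operatorname{Hom}_A(F,\Omega)^0_{\mathfrak m}.$$
Both have flat terms, and both have finitely generated homology by Step 1.

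Modulo $\mathfrak m$, the first computes $\operatorname{Tor}^C_i(C/J,C/I)$, which vanishes for $i>0$ by Lemma 3(a). The second computes $\operatorname{Ext}_C^i(C/I,\Omega\otimes_Rk)^0$, which vanishes for $i>d$ because $C$ is smooth. Lemma 4 gives
$$\operatorname{Tor}_i^A(\Delta',\Delta)_{\mathfrak m}=0\quad(i>0),\qquad \operatorname{Ext}_A^{d+1}(\Delta,\Omega)^0_{\mathfrak m}=0 .$$

**Step 4: specialization.** Invert a nonzero $f\in R$ that kills $\operatorname{Tor}_i^A(\Delta',\Delta)$ for $1\le i\le d$, and also kills $\operatorname{Ext}_A^{d+1}(\Delta,\Omega)^0$. The cocycle $F_{d+1}\to\Omega$ is now a coboundary, which means that $\Omega$ is a direct summand of $F_d$. So $\Delta$ has projective dimension at most $d$, and all the higher Tor modules vanish. Thus $\Delta'\otimes_AF$ is a resolution of $B(A)$.

Generic freeness [Ei, Theorem 14.4] says that a finite $G$-module becomes $R$-free after inverting a nonzero element of $R$. Apply it to $\operatorname{gr}\Delta$ and $\operatorname{gr}\Delta'$. After replacing $f$ by a multiple, $\Delta$, $\Delta'$ and $B(A)=\Delta^0$ are flat over $R[1/f]$.

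Now $F\to\Delta$ and $\Delta'\otimes_AF\to B(A)$ are flat resolutions of flat $R[1/f]$-modules. They remain exact at every $v$ with $f(v)\neq0$. Exactness of the first shows that $\Delta'_v\otimes_{A_v}F_v$ computes $\operatorname{Tor}^{A_v}(\Delta'_v,\Delta_v)$. Exactness of the second gives the theorem. ∎

## 3. Proof of Theorem 1(a)

Let $\eta$ be a regular direction of $Z$. Let $V\subset H\times\mathbb C$ be the linear span of $Z\times\{1\}$, and put $R=\mathbb C[V]$. Then $V$ contains $v_0=(\eta,0)$.

The action of $\mathbb S$ identifies the fibres of $\mathcal A$ along each punctured line through $0$, preserving weights. So a property of these graded algebras that holds on a dense open subset of $V$ also holds on a dense open subset of $Z\times\{1\}$.

### 3.1 Ext vanishing

The element $h$, followed by linear coordinates on $H$, is a regular sequence on $\mathcal A$ with quotient $\mathbb C[X]$. Since $\mathcal A$ has nonnegative degrees, it is free over $\mathbb C[H][h]$. So its restriction $A$ to $V$ is free over $R$.

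Filter $A$ by the $R$-spans of the elements of degree at most $m$. The associated graded algebra is a quotient of $R\otimes\mathbb C[X]$. By Borel's fixed point theorem, every $\mathbb T$-fixed point of $\operatorname{Spec}\mathbb C[X]$ is the image of a point of $X^{\mathbb T}$. Hence $B(\mathbb C[X])$ is finite-dimensional, and assumption 1 of Theorem 2 holds. Assumption 2 holds because $A_{v_0}=\mathbb C[X_\eta]$.

Thus $\operatorname{Tor}^{A_\lambda}_i(\Delta',\Delta)=0$ for all $i>0$ and all $\lambda$ in a dense open subset of $Z$. If $F$ is a graded free resolution of $\Delta$ over $A_\lambda$ with terms of finite rank, then $\operatorname{Hom}(F,\nabla)=(\Delta'\otimes F)^\star$. So for every $\lambda$,
$$\operatorname{Ext}^i_{A_\lambda}(\Delta,\nabla)=\operatorname{Tor}_i^{A_\lambda}(\Delta',\Delta)^\star .\tag{1}$$
This proves the Ext vanishing.

The same argument applies to any equivariant quantization of $\mathscr X\times_HP$, where $P\to H$ is a linear map whose image contains a regular element. That is the generality of [BLPW, Theorem A.1].

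### 3.2 The map $\varphi$

*The fixed locus.* The fixed scheme $\mathscr X^{\mathbb T}$ is smooth. By (F1), $\mathbb S$ contracts each of its points to some $\alpha\in X^{\mathbb T}$. Its tangent space at $\alpha$ maps isomorphically to $H$, because $\alpha$ is an isolated fixed point of $X$. By the Białynicki-Birula theorem, the points contracted to $\alpha$ form an open subset $Y_\alpha$ that is equivariantly isomorphic to $H$. An equivariant map $H\to H$ is linear, so the projection $Y_\alpha\to H$ is an isomorphism. Thus $\mathscr X^{\mathbb T}=\bigsqcup Y_\alpha$ is a disjoint union of sections.

It follows that $\dim B(\mathbb C[X_\eta])=|X^{\mathbb T}|$. The $R$-module $B(A)$ is finite by Step 1 above, so semicontinuity gives $\dim B(A_\lambda)\le|X^{\mathbb T}|$ for generic $\lambda\in Z$. By the Chinese remainder theorem, it remains to show that the characters $\varphi_\alpha$ are generically distinct.

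*The characters are polynomial.* Let $a\in\mathcal A^0$ be homogeneous of degree $m$. By Sumihiro's theorem, $\alpha$ has a $\mathbb T\times\mathbb S$-stable affine neighbourhood $U$ in $\mathscr X\smallsetminus\bigcup_{\beta\ne\alpha}Y_\beta$. Then $U^{\mathbb T}=Y_\alpha$. For $E=\mathscr Q(U)/h^{m+1}$ we have
$$B(E)/hB(E)=B(\mathbb C[U])=\mathbb C[Y_\alpha]=\mathbb C[H].$$
Since $h$ is nilpotent in $E$, the map $\mathbb C[H][h]\to B(E)$ is onto. So $a$ has the same image as some $r_\alpha\in\mathbb C[H][h]$ that is homogeneous of degree $m$.

Reducing modulo $h$ gives the first formula below. For the second, map to $B(W_\alpha)/h^{m+1}=\mathbb C[h]/h^{m+1}$. This truncation loses nothing in degree $m$, so $a$ maps to $r_\alpha(h\lambda,h)$ in $B(W_\alpha)$. Hence
$$(a\bmod h)|_{Y_\alpha}=r_\alpha(\,\cdot\,,0),\qquad \varphi_\alpha(a)=r_\alpha(\lambda,1)\ \text{ at the period }\lambda .$$

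*The characters are distinct.* Since $X_\eta$ is affine, its fixed points are separated by functions of weight zero, and these lift to $\mathcal A^0$. So for $\alpha\neq\beta$ we can choose a homogeneous $a$ with $r_\alpha(\eta,0)\ne r_\beta(\eta,0)$. The homogeneous polynomial $r_\alpha-r_\beta$ is then nonzero on $V$, and hence on $Z\times\{1\}$. Therefore $\varphi_\alpha\neq\varphi_\beta$ on a dense open subset of $Z$. ∎

## 4. Proof of Theorem 1(b)

Write $A=A_\lambda$ and $c_\alpha=\varphi_\alpha(\xi)$. Call an $A$-module $M$ *admissible* if it is the direct sum of finite-dimensional generalized $\xi$-eigenspaces $M_c$, and the real parts of the eigenvalues are bounded above. We have $A^jM_c\subset M_{c+j}$. Admissible modules are closed under subquotients and extensions.

By Step 1 of Section 2, the weight spaces of $\Delta$ and $\Delta'$ are finite-dimensional. So $\Delta_\alpha$ and $\nabla_\alpha$ are admissible. Their eigenvalues lie in $c_\alpha-\mathbb Z_{\geq0}$, and $c_\alpha$ has multiplicity one.

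**$\mathcal O_a$ is the category of admissible modules, and its objects have finite length.** A nonzero admissible module $M$ has a nonzero vector killed by $A^{>0}$. So it receives a nonzero map from some $\Delta_\alpha$, and then $M_{c_\alpha}\neq0$. Applying this to subquotients shows that $M$ has length at most $\sum_\alpha\dim M_{c_\alpha}$. Thus $M$ is finitely generated, and $A^{\ge0}$ clearly acts locally finitely on it.

Conversely, let $M\in\mathcal O_a$ be nonzero. It is generated by a finite-dimensional $A^{\geq0}$-stable subspace $W$. Choose a $\xi$-eigenvector $w\in W$ whose eigenvalue has maximal real part. Then $A^{>0}w=0$, so $Aw$ is a quotient of $\Delta$. The module $M/Aw$ is admissible by induction on $\dim W$. Hence $M$ is admissible.

**Simple objects.** The module $\Delta_\alpha$ is generated by its one-dimensional $c_\alpha$-eigenspace. So it has a unique simple quotient $L_\alpha$, and $\operatorname{End}L_\alpha=\mathbb C$. By the above, every simple object is some $L_\alpha$. Formula (1) with $i=0$ gives
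$$\dim\operatorname{Hom}(\Delta_\alpha,\nabla_\beta)=\dim e_\beta B(A)e_\alpha=\delta_{\alpha\beta}.\tag{2}$$
Hence the socle of $\nabla_\beta$ is $L_\beta$, and the $L_\alpha$ are pairwise nonisomorphic. Every composition factor $L_\gamma$ of $\ker(\Delta_\beta\to L_\beta)$ or of $\nabla_\beta/L_\beta$ has $c_\gamma\in c_\beta-\mathbb Z_{>0}$. So $\le$ is a partial order, and these factors satisfy $\gamma<\beta$.

**Enough projectives.** Choose an integer $m\geq\max_{\alpha,\beta}\operatorname{Re}(c_\beta-c_\alpha)$. Then $A^{>m}$ kills $M_{c_\alpha}$ for all $M\in\mathcal O_a$ and all $\alpha$.

Put $Q=A/AA^{>m}$. Since $A$ is Noetherian, each $AA^{\geq j}/AA^{>j}$ is generated by finitely many vectors killed by $A^{>0}$. So $Q\in\mathcal O_a$. We have
$$\operatorname{Hom}(Q,M)=\{u\in M: A^{>m}u=0\}.$$
Right multiplication by $\xi$ is an endomorphism of $Q$. By Fitting's lemma, its generalized $c_\alpha$-eigenspace is a direct summand. This summand represents the exact functor $M\mapsto M_{c_\alpha}$, so it is projective in $\mathcal O_a$ and surjects onto $L_\alpha$. Since objects have finite length, there are enough projectives, and each $L_\alpha$ has a projective cover $P_\alpha$.

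**Standard filtrations.** We claim that every $M\in\mathcal O_a$ with $\operatorname{Ext}_A^1(M,\nabla)=0$ is filtered by modules $\Delta_\gamma$.

Suppose $M\neq0$, and choose $\alpha$ minimal with $\operatorname{Hom}(M,L_\alpha)\neq0$. For $\beta<\alpha$, minimality gives $\operatorname{Hom}(M,\nabla_\beta/L_\beta)=0$, and hence $\operatorname{Ext}_A^1(M,L_\beta)=0$. So a surjection $M\to L_\alpha$ lifts to a map $M\to\Delta_\alpha$, which is necessarily onto. Its kernel $M'$ satisfies $\operatorname{Ext}_A^1(M',\nabla)=0$, because $\operatorname{Ext}_A^2(\Delta_\alpha,\nabla)=0$. The claim follows by induction on length.

The claim applies to $P_\alpha$, since $\mathcal O_a$ is closed under extensions. The top quotient of the filtration is $\Delta_\alpha$. By $(*)$ and (2), the multiplicity of $\Delta_\gamma$ in the filtration is
$$\dim\operatorname{Hom}(P_\alpha,\nabla_\gamma)=[\nabla_\gamma:L_\alpha].$$
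This is $1$ for $\gamma=\alpha$, and it is $0$ unless $\gamma\geq\alpha$. Thus $\mathcal O_a$ is highest weight.

**Derived categories.** Let $P$ be projective in $\mathcal O_a$. Its standard filtration and $(*)$ give $\operatorname{Ext}^{>0}_A(P,\nabla)=0$. Apply $\operatorname{Hom}_A(P,-)$ to
$$0\to L_\beta\to\nabla_\beta\to\nabla_\beta/L_\beta\to0 .$$
Since $\operatorname{Hom}_A(P,-)$ is exact on $\mathcal O_a$, induction on $\beta$ gives $\operatorname{Ext}_A^{>0}(P,L_\beta)=0$. Hence $\operatorname{Ext}_A^{>0}(P,M)=0$ for all $M\in\mathcal O_a$.

Projective resolutions in $\mathcal O_a$ therefore compute $\operatorname{Ext}_A$ between objects of $\mathcal O_a$. These objects generate both $D^b(\mathcal O_a)$ and $D^b_{\mathcal O_a}(A\text{-mod})$ as triangulated categories, so the natural functor is an equivalence. ∎

## 5. Proof of Theorem 1(c)

Let $\eta$ be ample. By part (a), condition $(*)$ holds at $\lambda+k\eta$ for all large $k$. By (F3), for large $k$ we have equivalences
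$$\mathcal D_\lambda\text{-mod}\ \simeq\ \mathcal D_{\lambda+k\eta}\text{-mod}\ \simeq\ A_{\lambda+k\eta}\text{-mod}.$$
By part (b), it suffices to check that they match the categories $\mathcal O$.

**Twisting preserves $\mathcal O_g$.** Tensoring with a quantized line bundle $\mathcal L$ does not change supports. Let $\xi$ and $\xi'$ be the grading elements at the two periods. Since $h\xi$ and $h\xi'$ lift the same function, $\xi's-s\xi\in\mathcal L$ for every local section $s$ of $\mathcal L$. So tensoring with $\mathcal L$ takes $\xi$-stable lattices to $\xi'$-stable lattices. The same applies to the inverse twist.

**Localization takes $\mathcal O_a$ to $\mathcal O_g$.** Let $M\in\mathcal O_a$ be generated by a finite-dimensional $A^{\geq0}$-stable subspace $W$. Then $\mathcal D(0)\cdot(1\otimes W)$ is a coherent lattice in $\mathcal D\otimes_AM$. It is $\xi$-stable because $[\xi,\mathcal D(0)]\subset\mathcal D(0)$.

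A bihomogeneous function $g$ of positive weight lifts to a bihomogeneous section of $\mathcal Q$, and a power of this lift kills $1\otimes W$. The lift is invertible where $g\ne0$. So $\mathcal D\otimes_AM$ is supported on $X^+$.

**Taking sections sends $\mathcal O_g$ to $\mathcal O_a$.** Let $\mathcal N\in\mathcal O_g$ have the $\xi$-stable lattice $\mathcal N(0)$. Filter $N=\Gamma(\mathcal N)^{\mathbb S}$ by the subspaces
$$N(m)=\Gamma\big(h^{-m/n}\mathcal N(0)\big)^{\mathbb S}.$$
This filtration is exhaustive, separated and $\xi$-stable. The module $\operatorname{gr}N$ embeds in $\Gamma\big(\mathcal N(0)/h^{1/n}\mathcal N(0)\big)$. So it is finitely generated over $\mathbb C[X]$, because $X$ is proper over its affinization. By the support condition, it is killed by a power of $I=\mathbb C[X]\,\mathbb C[X]^{>0}$.

In particular, each $N(m)$ is finite-dimensional. So $N$ and $\operatorname{gr}N$ are sums of generalized $\xi$-eigenspaces of the same dimensions, and functions of weight $j$ shift the eigenvalue by $j$. The ring $\mathbb C[X]/I$ has nonpositive weights and finite-dimensional weight spaces, as in Step 1 of Section 2. Filtering $\operatorname{gr}N$ by powers of $I$ now shows that $N$ is admissible. Thus $N\in\mathcal O_a$. ∎

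## References

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996), 473–527.

[BLPW] T. Braden, A. Licata, N. Proudfoot, B. Webster, *Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality*, with an appendix by I. Losev, Astérisque 384 (2016), 75–179; arXiv:1407.0964.

[BPW] T. Braden, N. Proudfoot, B. Webster, *Quantizations of conical symplectic resolutions I: local and global structure*, Astérisque 384 (2016), 1–73; arXiv:1208.3863.

[DR] V. Dlab, C. M. Ringel, *The module theoretical approach to quasi-hereditary algebras*, London Math. Soc. Lecture Note Ser. 168 (1992), 200–224.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[Et] P. Etingof, *Symplectic reflection algebras and affine Lie algebras*, Mosc. Math. J. 12 (2012); arXiv:1011.4584.

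[GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003), 617–651.

[L1] I. Losev, *On categories $\mathcal O$ for quantized symplectic resolutions*, Compos. Math. 153 (2017); arXiv:1502.00595.

[L2] I. Losev, *On modular categories $\mathcal O$ for quantized symplectic resolutions*, arXiv:1712.07726.

[L3] I. Losev, *Localization theorems for quantized symplectic resolutions*, arXiv:2103.11193.

[MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[Y] W.-K. Yeung, *Weight truncation for wall-crossings in birational cobordisms*, arXiv:2001.10431.
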